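\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NS}{\mathsf{NSPACE}(n\log n)}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\pw}[2]{\langle #1,#2\rangle}
\newcommand{\es}{\emptyset}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[A short proof of the EDT0L theorem]{A short proof of the EDT0L theorem for equations over free groups}
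\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciobanu, Diekert and Elder proved that the solutions in reduced words of an equation over a free group, or a free monoid with involution, form an EDT0L language. Their description is an automaton that is computable in $\NS$ and has a cycle exactly when there are infinitely many solutions.

We give a short, self-contained proof of the full theorem. Instead of recompressing the equation, we parse the value of each variable separately and record only the short windows in which the parsed words fail to match.
\end{abstract}

\maketitle

\subsection*{Introduction}
In this paper we give a new proof of the main theorem of Ciobanu, Diekert and Elder \cite{CDE}, which describes all solutions of an equation over a free group or a free monoid with involution by a rational set of endomorphisms. We keep the alphabet of linear size, the space bound $\NS$, and the criterion for finiteness.

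We construct a graph whose vertices are \emph{all} systems of word equations of size $\Oh(n)$. There is an edge from $S$ to $S'$, labeled by a substitution $h$, if $h(S')$ can be derived from $S$. Such an edge turns solutions of $S$ into solutions of $S'$, so every path that starts at the empty system produces a solution. To see that every solution arises, consider an equation $xy=z$. Cut the three words of a solution into blocks by a local rule, regard the blocks as letters, and repeat. At every stage the three words have the form
\[
 pu,\qquad vq,\qquad pwq .
\]
We discard $p$ and $q$ and keep the equation $uv=w$. It is empty at first, it stays short, and it follows from the equation kept one stage earlier together with some identities between powers of a letter. Eventually $p$ and $q$ are used up, and what we keep is an instance of $xy=z$.

Satisfiability of equations was shown to be decidable by Makanin \cite{Mak77,Mak82}, and Razborov \cite{Raz} described the solution sets over free groups. The work closest to ours is based on the recompression method of Je\.z \cite{Jez}. Diekert, Je\.z and Plandowski \cite{DJP} extended it to free groups and obtained a graph of all solutions, with equations of quadratic size as vertices and linear Diophantine systems among the labels. The EDT0L description came with \cite{CDE}. Its extensions \cite{DJKT,DE} and the account in the survey \cite{CL} follow the same plan, while the recent elementary algorithm of \cite{DFNT} is for quadratic equations only.

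Recompression maintains one equation together with an exact solution. It must therefore pop letters out of variables before compressing a pair or a block that crosses a variable boundary. To do this for long blocks, \cite{CDE} splits variables, assigns types, and works in partially commutative monoids. Constraints, alphabet reductions and a five-component weight are carried through the whole argument. In our proof the parsed words need not solve the equation, so nothing is popped, uncrossed or split. There is one kind of transition and one kind of parsing round. Reducedness and the cycle criterion are enforced by a separate construction on automata.

Several ingredients are borrowed. Compressing runs and pairs, with the pairs chosen by a random partition of the alphabet, is due to Je\.z \cite{Jez}; we use the partitions compatible with the involution from \cite{CDE}. That the parse of a product differs from the parses of its factors only near the junction is the principle behind the dynamic string structures of \cite{MSU,GKKLS}. Treating exponents inside the automaton by commutation is an idea of \cite{CDE}, explained also in \cite{Die}; we replace the halving used there by the familiar device of rounding along a line segment. From \cite{CDE} we also take the monoid that recognizes reduced words and the trimming argument. The reduction from groups to monoids is standard \cite{DGH,CDE}. Finally, if letters are viewed as string registers, as in \cite{FR}, then our transition rule is Hoare's assignment axiom combined with his rule of consequence \cite{Hoa}. The contribution of this paper is the automaton of systems and the proof of its completeness by windows.

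\subsection*{Article organisation}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the theorem. Section~\ref{sec:monoid} proves it for monoids, with the main argument in Subsection~\ref{subsec:complete}. Section~\ref{sec:group} adapts the one lemma that changes for groups, and Section~\ref{sec:example} works through an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids with involution}
Let $A_\pm$ be a finite set with an involution $a\mapsto\ov a$ without fixed points, and let $A=A_\pm\cup\{\#\}$ with $\ov\#=\#$. By an \emph{alphabet} we mean a finite set $\Gamma\supseteq A$ with an involution that extends the one on $A$ and fixes only $\#$. The letters of $A$ are \emph{constants}, and all other letters are \emph{variables}. The empty word is $1$, and $\ov{c_1\cdots c_r}=\ov{c_r}\cdots\ov{c_1}$.

A \emph{morphism} is a homomorphism $\Gamma'^*\to\Gamma^*$ that respects the involution and fixes every constant. A \emph{valuation} is a morphism $\Gamma^*\to A^*$. Maps are composed from right to left, so $gh(c)=g(h(c))$.

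A word is \emph{reduced} if it contains neither $\#$ nor a factor $c\ov c$ with $c$ a letter. A nonempty reduced word $w$ differs from $\ov w$, as one sees by looking at its middle. Let $\F$ be the set of reduced words over $A$.

Define $\mu_0$ on $A^*$ by $\mu_0(1)=1$, by $\mu_0(w)=0$ for $w\notin\F$, and by $\mu_0(w)=(a,b)$ if $w\in\F$ has first letter $a$ and last letter $b$. Since $\mu_0(vw)$ is determined by $\mu_0(v)$ and $\mu_0(w)$, this is a homomorphism onto a finite monoid $N$ with at most $|A|^2+2$ elements.

\subsection{Systems of equations}
A \emph{system} $S$ over $\Gamma$ is a finite list of equations $u=v$ with $u,v\in\Gamma^*$. The equation $1=1$ is always omitted, and $S\cup S'$ denotes the joined list. The \emph{size} $\size S$ is the sum of the lengths $|uv|$. We write $\var(S)$ for the set of variables $c$ such that $c$ or $\ov c$ occurs in $S$, and $h(S)$ for the list of equations $h(u)=h(v)$. A valuation $\alpha$ \emph{satisfies} $S$ if $\alpha(u)$ and $\alpha(v)$ are the same word for each equation $u=v$ of $S$. A system is \emph{triangular} if its equations have the form $xy=z$, where each of $x,y,z$ is empty or a letter other than $\#$.

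\subsection{Languages}
An \emph{NFA} over $C$ is a finite directed graph with initial and final states, whose transitions are labeled by endomorphisms of the monoid $C^*$. These need not respect the involution. A path with successive labels $h_1,\dots,h_r$ has the label $h_1\cdots h_r$. It is \emph{accepting} if it leads from an initial to a final state, and $L(\cA)$ is the set of labels of accepting paths of $\cA$. An NFA is \emph{trim} if all its states lie on accepting paths. By Asveld's characterization \cite{Asv}, which we take as the definition, a subset of $A^*$ is \emph{EDT0L} if it equals $\{h(c)\mid h\in L(\cA)\}$ for some NFA $\cA$ over some $C$ and some $c\in C$.

\subsection{Complexity}
An object is \emph{computable in $\NS$} if a nondeterministic machine with $\Oh(n\log n)$ bits of work space has an accepting run, and prints the object on a write-only tape in every accepting run. We use the theorem of Immerman and Szelepcs\'enyi \cite{Imm,Sze} that the class $\NS$ is closed under complement.

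\begin{lemma}\label{lem:trim}
Suppose that each input of size $n$ determines an NFA whose states and labels have $\Oh(n\log n)$ bits, and whose initial states, final states and transitions can be recognized in $\NS$. Then in $\NS$ one can compute the trim NFA obtained by deleting the states on no accepting path, and decide whether it is empty and whether it has a directed cycle.
\end{lemma}

\begin{proof}
A path can be guessed one transition at a time. So it can be verified in $\NS$ that a given state or transition lies on an accepting path, that some state does, and that some such state lies on a cycle. By closure under complement, the negations of these properties and of those in the hypothesis can be verified too. Now run through all candidates for states and transitions, guess and verify the answers for each, and print those that are kept.
\end{proof}

\section{Equations over free groups and free monoids with involution: the main result}\label{sec:main}

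Let $\M(A)$ be either the monoid $A^*$ or the group $A^*/\{a\ov a=1\mid a\in A\}$, and let $\pi:A^*\to\M(A)$ be the projection. In the second case $\M(A)$ is the free product of $\{1,\#\}$ with a free group $F$, whose elements are represented uniquely by the words in $\F$.

The input is a pair $(U,V)$ of words over $A\cup\{X_1,\ov{X_1},\dots,X_m,\ov{X_m}\}$, where $X_i$ or $\ov{X_i}$ occurs in $UV$ for each $i$. Its size is $n=|A|+|UV|$. A valuation $\sigma$ is a \emph{solution} if $\pi\sigma(U)=\pi\sigma(V)$, and a \emph{solution in reduced words} if moreover all $\sigma(X_i)$ lie in $\F$.

\begin{theorem}[Ciobanu, Diekert and Elder \cite{CDE}]\label{thm:main}
From $(U,V)$ one can compute in $\NS$ an alphabet $C\supseteq A$ of size $\Oh(n)$, letters $c_1,\dots,c_m\in C$, and a trim NFA $\cA$ over $C$, with labels fixing $A$, such that
\begin{multline*}
\{(\sigma(X_1),\dots,\sigma(X_m))\in\F^m\mid \pi\sigma(U)=\pi\sigma(V)\}\\
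=\{(h(c_1),\dots,h(c_m))\mid h\in L(\cA)\}.
\end{multline*}
Moreover:
\begin{enumerate}
\item $\cA$ is nonempty exactly when there is a solution in reduced words;
\item $\cA$ has a directed cycle exactly when there are infinitely many of them.
\end{enumerate}
Both conditions are decidable in $\NS$.
\end{theorem}

\begin{corollary}
For any indices $i_1,\dots,i_r$, the words $\sigma(X_{i_1})\#\cdots\#\sigma(X_{i_r})$, where $\sigma$ ranges over the solutions in reduced words, form an EDT0L language.
\end{corollary}

\begin{proof}
They are the words $hg(\#)$ with $h\in L(\cA)$, where $g(\#)=c_{i_1}\#\cdots\#c_{i_r}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} in the monoid case}\label{sec:monoid}

Let $\M(A)=A^*$. This assumption is used only in the proof of Lemma~\ref{lem:tri}. We put
\[
 k=6n,\qquad K=600k,
\]
and call a system \emph{small} if its size is at most $K$. The constants are not optimized. Fix an alphabet $C$ with exactly $2K$ pairs $\{c,\ov c\}$ of variables, among them the pairs $\{X_i,\ov{X_i}\}$, and let $c_i=X_i$.

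\subsection{The triangular systems}

\begin{lemma}\label{lem:tri}
There is a set $\cT$ of triangular systems over $C$, recognizable in $\NS$, with the following properties.
\begin{enumerate}
\item Each $T\in\cT$ has at most $k$ equations, and $X_1,\dots,X_m\in\var(T)$.
\item A valuation that satisfies some $T\in\cT$ is a solution of $(U,V)$.
\item Every solution of $(U,V)$ in reduced words extends to a valuation that satisfies some $T\in\cT$ and maps $\var(T)$ into $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{triangulation} of an equation $x_1\cdots x_r=y_1\cdots y_s$ without $\#$ is the system
\begin{equation}\label{eq:tri}
 Y_{i-1}x_i=Y_i\ \ (1\le i\le r),\qquad Z_{i-1}y_i=Z_i\ \ (1\le i\le s),\qquad Y_r\cdot1=Z_s,
\end{equation}
where $Y_0=Z_0=1$ and the other $Y_i,Z_i$ are fresh variables.

Guess factorizations $U=U_1\cdots U_\ell$ and $V=V_1\cdots V_\ell$ with $U_jV_j\ne1$, in which each pair $(U_j,V_j)$ either equals $(\#,\#)$ or contains no $\#$. Join the triangulations of the equations $U_j=V_j$ of the second kind. Let $\cT$ be the set of possible results. Each has at most $2|UV|$ equations, and (1), (2) and the space bound are clear.

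For (3), let $\sigma$ be a solution in reduced words. Cut the word $\sigma(U)=\sigma(V)$ on both sides of each $\#$ and in the middle of each factor $a\ov a$. No cut falls strictly inside the value of a letter of $U$ or $V$. So the cuts give factorizations as above, in which $\sigma(U_j)=\sigma(V_j)$ is reduced for every pair of the second kind. The values forced on the fresh variables are prefixes of these words, and hence reduced.
\end{proof}

\subsection{The NFA $\cF$}

\begin{definition}
We write $S\vdash S'$ if for each equation $u=v$ of $S'$ there is a sequence $u=w_0,w_1,\dots,w_r=v$, with $r\ge0$, of words of length at most $K$, in which $w_i$ arises from $w_{i-1}$ by replacing an occurrence of one side of an equation of $S$ by the other side.
\end{definition}

\begin{definition}
The states of $\cF$ are the small systems over $C$. The initial state is the empty system $\es$, and the final states are the members of $\cT$. For every morphism $h:C^*\to C^*$ with $\sum_{c\in C}|h(c)|\le2|C|$ there is a transition
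\[
 S\xrightarrow{\ h\ }S'\qquad\text{whenever}\qquad S\vdash h(S').
\]
\end{definition}

States and labels have $\Oh(n\log n)$ bits. Transitions can be recognized in $\NS$, by guessing the words $w_i$ one after another.

For a set $D$ of variables, let $\eps_D$ be the endomorphism of $C^*$ that fixes $A\cup D$ and erases all other letters. The \emph{valuation of a path} that starts at $\es$ and has labels $h_1,\dots,h_r$ is $\eps_\es h_1\cdots h_r$. Thus all variables start with the empty value, and a transition labeled $h$ changes the current valuation from $\alpha$ to $\alpha h$. Put
\[
 \Out(\cF)=\{(\alpha(X_1),\dots,\alpha(X_m))\in\F^m\mid \alpha\text{ is the valuation of an accepting path}\}.
\]

\subsection{Construction of the trim NFA $\cA$ in quasi-linear space}
We filter out the values that are not reduced, and remove the cycles that add nothing to the output. The meaning of the states of $\cF$ plays no role here.

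\begin{proposition}\label{prop:trim}
One can compute in $\NS$ a trim NFA $\cA$ over $C$, with labels fixing $A$, such that
\[
 \{(h(X_1),\dots,h(X_m))\mid h\in L(\cA)\}=\Out(\cF),
\]
and $\cA$ has a directed cycle if and only if $\Out(\cF)$ is infinite. Emptiness of $\cA$ and the existence of a cycle are decidable in $\NS$.
\end{proposition}

\begin{proof}
We first record which variables contribute to the output. Define an NFA $\cB$ whose states are a final state $\top$ and the triples $(S,\mu,D)$, where $S$ is a state of $\cF$, $\mu:C^*\to N$ is a homomorphism, and $D$ is a set of variables $c$ with $\mu(c)\neq1$. The initial state is $(\es,\mu_0\eps_\es,\es)$. For a word $w$, let $D_\mu(w)$ be the set of variables $c$ that occur in $w$ and have $\mu(c)\ne1$. Each transition $S\xrightarrow{h}S'$ of $\cF$, and each $T\in\cT$, gives the transitions
\begin{align*}
(S,\mu,D)&\xrightarrow{\eps_Dh\eps_{D'}}(S',\mu h,D')
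 &&\text{if } D=\textstyle\bigcup_{c\in D'}D_\mu(h(c)),\\
(T,\mu,D)&\xrightarrow{\ \eps_D\ }\top
 &&\text{if } D=D_\mu(X_1\cdots X_m)\text{ and all }\mu(X_i)\ne0 .
\end{align*}

Consider a path in $\cB$ from the initial state to $(S,\mu,D)$. Let $g$ be its label and $\alpha$ the valuation of an underlying path in $\cF$. Then $\mu=\mu_0\alpha$, and $g$ agrees with $\alpha$ on $A\cup D$. This follows by induction: for $c\in D'$, the letters that $\eps_D$ erases from $h(c)$ have $\mu$-value $1$, hence empty $\alpha$-value, so
\[
 g\eps_Dh\eps_{D'}(c)=\alpha\eps_Dh(c)=\alpha h(c).
\]
In the same way, a last transition to $\top$ gives $g\eps_D(X_i)=\alpha(X_i)$, and this word is reduced since $\mu(X_i)\ne0$. Conversely, an accepting path of $\cF$ with all $\alpha(X_i)\in\F$ lifts to $\cB$: compute the maps $\mu$ forwards and then the sets $D$ backwards. So $\cB$ produces exactly $\Out(\cF)$.

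Call a transition that does not enter $\top$ \emph{flat} if its label maps every letter to a word of length at most $1$, and \emph{growing} otherwise. Apply the labels of an accepting path to $X_1\cdots X_m$, from last to first. The variables in the word obtained at a state $(S,\mu,D)$ are exactly those of $D$. A label $\eps_Dh\eps_{D'}$ erases no $c\in D'$, because $\mu h(c)\ne1$. Hence after the first step the word never gets shorter, and it gets longer at each growing transition. The length of the output is therefore at least the number of growing transitions.

Now define new transitions on the same states: one for each path of $\cB$ that consists of any number of flat transitions followed by one that is not flat, labeled by the label of this path. Every accepting path splits into such paths, so the accepted set is unchanged. A product of flat labels maps letters to words of length at most $1$, so each new label $g$ still satisfies $\sum_c|g(c)|\le2|C|$. A new transition is recognized in $\NS$ by guessing the path and storing only the current state and product. Let $\cA$ be the result of trimming this NFA by Lemma~\ref{lem:trim}.

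If $\cA$ has no cycle, then $L(\cA)$ is finite. If it has one, then $\cB$ has accepting paths with arbitrarily many growing transitions, and $\Out(\cF)$ is infinite.
\end{proof}

\subsection{Soundness}

\begin{proposition}\label{prop:sound}
The valuation of a path in $\cF$ from $\es$ to $S$ satisfies $S$.
\end{proposition}

\begin{proof}
Every valuation satisfies $\es$. If $\alpha$ satisfies $S$ and $S\vdash h(S')$, then $\alpha$ satisfies $h(S')$, that is, $\alpha h$ satisfies $S'$.
\end{proof}

\subsection{Completeness}\label{subsec:complete}

\begin{proposition}\label{prop:complete}
Let $T$ be a triangular system over $C$ with at most $k$ equations, and let $\sigma$ be a valuation that satisfies $T$ and maps $\var(T)$ into $\F$. Then some path in $\cF$ from $\es$ to $T$ has a valuation that agrees with $\sigma$ on $\var(T)$.
\end{proposition}

The proof uses three lemmas. The first frees us from the alphabet $C$, the second supplies identities between powers, and the third carries out one round of parsing.

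\subsubsection{Reachable pairs}
Let $S$ be a system over any alphabet $\Gamma$. A \emph{naming} of $S$ is an injection $\iota:\var(S)\to C\setminus A$ that respects the involution; we extend it to a morphism. For a small system $S$ and a valuation $\alpha$ of $\Gamma$, the pair $(S,\alpha)$ is \emph{reachable} if for every naming $\iota$ some path from $\es$ to $\iota(S)$ has a valuation $\beta$ with $\beta\iota=\alpha$ on $\var(S)$. Every pair $(\es,\alpha)$ is reachable.

\begin{lemma}\label{lem:step}
Let $(S,\alpha)$ be a reachable pair over $\Gamma$, let $h:\Gamma'^*\to\Gamma^*$ be a morphism, and let $S'$ be a system over $\Gamma'$. If $S'$ and $h(S')$ are small and $S\vdash h(S')$, then $(S',\alpha h)$ is reachable.
\end{lemma}

\begin{proof}
The system $S\cup h(S')$ has size at most $2K$, so it has a naming $\kappa$. Take a path to $\kappa(S)$ whose valuation $\beta$ has $\beta\kappa=\alpha$ on $\var(S)$.

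Let $c\in C$ be a variable outside $\var(\kappa(S))$. The morphisms given by $c\mapsto1$ and by $c\mapsto ca$ for $a\in A$, which change only $c$ and $\ov c$, label loops at $\kappa(S)$. The first loop empties the value of $c$ and the others append a letter to it. So we can give $c$ any value, and may assume that $\beta\kappa=\alpha$ on $\var(h(S'))$ as well.

Given a naming $\iota$ of $S'$, let $g$ be the morphism with $g\iota(c)=\kappa h(c)$ for $c\in\var(S')$ that erases all other variables of $C$. Then $\sum_c|g(c)|\le|A|+2K\le2|C|$. A derivation of $h(S')$ from $S$ uses only letters of these two systems, so $\kappa(S)\vdash\kappa h(S')=g\iota(S')$. Hence $g$ labels a transition from $\kappa(S)$ to $\iota(S')$, and $\beta g\iota=\alpha h$ on $\var(S')$.
\end{proof}

\subsubsection{Powers of a letter}
Given an alphabet $\Gamma$ and $M\ge1$, form $\widehat\Gamma$ by adding new variables $\pw c\ell$ for $c\in\Gamma\setminus\{\#\}$ and $2\le\ell\le M$, with $\ov{\pw c\ell}=\pw{\ov c}\ell$. For $0\le j\le M$, let $\eta_j:\widehat\Gamma^*\to\Gamma^*$ be the morphism that fixes $\Gamma$ and has
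\[
 \eta_j(\pw c\ell)=c^{\lfloor j\ell/M\rfloor}.
\]
A \emph{power equation} with \emph{base} $c$ is an equation $u=v$ that contains only $c$ and letters $\pw c\ell$, and for which $\eta_M(u)=\eta_M(v)$.

\begin{lemma}\label{lem:power}
Let $(S,\alpha)$ be a reachable pair over $\Gamma$, and let $E$ be a system of power equations, with any bases, such that $\size S+12\size E\le K$. Then $(S\cup E,\alpha\eta_M)$ is reachable.
\end{lemma}

\begin{proof}
Let $u=v$ be an equation of $E$ with base $c$. Its \emph{$j$-th padding} is the unique equation $uc^d=vc^{d'}$ with $\min(d,d')=0$ whose sides have the same image under $\eta_j$. For every letter $x$, the length $|\eta_j(x)|$ differs from $\frac jM|\eta_M(x)|$ by at most $1$. As $\eta_M(u)=\eta_M(v)$, it follows that $d+d'\le|uv|$.

Let $E_j$ consist of the $j$-th paddings of the equations of $E$, together with the equation $xc=cx$ for each letter $x=\pw c\ell$ that occurs in $E$. Then $\size{E_j}\le6\size E$. We show by induction that $(S\cup E_j,\alpha\eta_j)$ is reachable. For $j=0$, apply Lemma~\ref{lem:step} to the morphism $\eta_0$, which fixes $S$ and makes the two sides of each equation of $E_0$ identical.

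From $j$ to $j+1$, each exponent $\lfloor j\ell/M\rfloor$ grows by $0$ or $1$. In each pair $\{x,\ov x\}$ whose exponent grows, choose one letter $x=\pw c\ell$ and put $h(x)=xc$ and $h(\ov x)=\ov c\,\ov x$. Let $h$ fix all other letters. Then $\eta_jh=\eta_{j+1}$, $h(S)=S$, and $\size{h(E_{j+1})}\le12\size E$. By Lemma~\ref{lem:step} it remains to check that $E_j\vdash h(E_{j+1})$.

The image of $xc=cx$ follows by commuting $c$ with $x$. Now take the image of the $(j+1)$-th padding of $u=v$. Commuting the inserted letters $c$ to the right turns its sides into words $uc^e$ and $vc^{e'}$. These have the same image under $\eta_j$, since $\eta_jh=\eta_{j+1}$. So if $uc^d=vc^{d'}$ is the $j$-th padding, then $e-e'=d-d'$, and therefore $(e,e')=(d+i,d'+i)$ with $i=\min(e,e')\ge0$. One application of the $j$-th padding turns $uc^e$ into $vc^{e'}$. Commutation preserves length, so all words used have length at most $K$.

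Finally, $E_M$ contains $E$, and we apply Lemma~\ref{lem:step} to the identity.
\end{proof}

\subsubsection{Parsing a solution}
Fix $T$ and $\sigma$ as in Proposition~\ref{prop:complete}, and restrict $\sigma$ to $A\cup\var(T)$.

\begin{definition}
A \emph{stage} consists of an alphabet $\Gamma$, a valuation $\alpha$ of $\Gamma$, a morphism $\tau:(A\cup\var(T))^*\to\Gamma^*$ that maps variables to reduced words and has $\alpha\tau=\sigma$, and, for each equation $xy=z$ of $T$, words $p,q,u,v,w$ with
\begin{equation}\label{eq:window}
 \tau(x)=pu,\qquad \tau(y)=vq,\qquad \tau(z)=pwq .
\end{equation}
Its \emph{window system} $S$ is the list of the equations $uv=w$, and its \emph{remainder} is the sum of the lengths $|pq|$. The stage is \emph{good} if $\size S\le16k$ and $(S,\alpha)$ is reachable.
\end{definition}

\begin{lemma}\label{lem:round}
For every good stage with positive remainder there is a good stage with smaller remainder.
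\end{lemma}

\begin{proof}
\emph{The new stage.}
Let $L\subseteq\Gamma\setminus\{\#\}$ contain exactly one letter of each pair $\{c,\ov c\}$; we choose $L$ below. Cut a reduced word between each two adjacent letters $c,d$, unless
\[
 c=d\qquad\text{or}\qquad c\in L\text{ and }d\notin L .
\]
The pieces are called \emph{blocks}. Each has the form $c^id^j$ with $c\in L$, $d\notin L$ and $i+j\ge1$. The rule treats $cd$ and $\ov d\,\ov c$ alike, so it is compatible with the involution.

Form $\Gamma'$ by adding to $\Gamma$ a new variable $[b]$ for each word $b$ of length at least $2$ that is a block of some $\tau(x)$ with $x\in\var(T)$. Put $\ov{[b]}=[\ov b]$, which differs from $[b]$ because $b$ is reduced. For a letter $c$ put $[c]=c$. If a word has the blocks $b_1,\dots,b_r$, let $\phi$ map it to $[b_1]\cdots[b_r]$. Define
\[
 \tau'(x)=\phi(\tau(x))\ \text{ for }x\in A_\pm\cup\var(T),\qquad \alpha'([b])=\alpha(b).
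\]
This gives morphisms with $\alpha'\tau'=\sigma$. Each $\tau'(x)$ is reduced, since a factor $[b][\ov b]$ would come from a factor $b\ov b$ of $\tau(x)$.

Consider one equation of $T$ with its factorizations \eqref{eq:window}. Write $p=p_0s$ and $q=tq_0$, where $s$ is the last block of $p$ and $t$ is the first block of $q$; take $s=1$ if $p=1$, and $t=1$ if $q=1$. A cut depends only on the two letters next to it. Therefore
\begin{align*}
 \tau'(x)&=\phi(p_0)\,\phi(su),\\
 \tau'(y)&=\phi(vt)\,\phi(q_0),\\
 \tau'(z)&=\phi(p_0)\,\phi(swt)\,\phi(q_0).
\end{align*}
These factorizations define a stage with smaller remainder. Its window system $S'$ consists of the equations
\[
 \phi(su)\,\phi(vt)=\phi(swt).
\]

\smallskip\noindent\emph{The size of $S'$.}
Mark the gaps between adjacent letters that directly precede a letter of $u$ in $\tau(x)$, follow a letter of $v$ in $\tau(y)$, or precede a letter of $w$ in $\tau(z)$. There are at most $|uvw|$ marked gaps, and they do not depend on $L$. There is no cut inside $s$ or $t$. So every cut in the three words $su$, $vt$, $swt$ is at a marked gap, except possibly the one just before $t$ in $swt$. Hence the new equation has length at most $4$ plus the number of marked gaps that are cut.

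Choose $L$ uniformly at random. Two adjacent letters $c,d$ of a reduced word are either equal or belong to different pairs, so they are separated with probability at most $3/4$. The expected size of $S'$ is thus at most
\[
 4k+\tfrac34\size S\le16k .
\]
Fix $L$ such that $\size{S'}\le16k$.

\smallskip\noindent\emph{Reachability of $(S',\alpha')$.}
A \emph{run} in a word is a maximal factor $c^\ell$ with $c$ a letter. Let $M\ge 1$ bound the lengths of the runs in the words $\tau(x)$, and let $\rho$ replace each run $c^\ell$ with $\ell\ge2$ by $\pw c\ell$. Define a morphism $h:\Gamma'^*\to\widehat\Gamma^*$ by $h([b])=\rho(b)$. Then $\alpha'=\alpha\eta_Mh$. A block has at most two runs, so $\size{h(S')}\le32k$. No run is ever cut, so $h(S')$ consists of the equations
\[
 \rho(su)\,\rho(vt)=\rho(swt).
\]

Each run of $swt$ corresponds to one letter of $\rho(swt)$ and to a nonempty factor of $\rho(s)\,w\,\rho(t)$. Equating this letter with this factor gives a power equation. These equations rewrite $\rho(swt)$ into $\rho(s)\,w\,\rho(t)$, and their total size is at most $2(|w|+4)$. In the same way, power equations of total size at most $2(|u|+2)+2(|v|+2)$ rewrite $\rho(su)$ into $\rho(s)\,u$ and $\rho(vt)$ into $v\,\rho(t)$. Let $E$ collect these power equations for all equations of $T$. Then
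\[
 \size E\le2(\size S+8k)\le48k,\qquad \size S+12\size E\le592k\le K,
\]
so $(S\cup E,\alpha\eta_M)$ is reachable by Lemma~\ref{lem:power}. Using $E$, then $S$, then $E$ again, we rewrite
\[
 \rho(su)\,\rho(vt)\ \leadsto\ \rho(s)\,uv\,\rho(t)\ \leadsto\ \rho(s)\,w\,\rho(t)\ \leadsto\ \rho(swt)
\]
through words of length at most $16k+4$. Thus $S\cup E\vdash h(S')$, and $(S',\alpha')$ is reachable by Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complete}]
Take $\Gamma=A$, $\alpha=\mathrm{id}$ and $\tau=\sigma$, and for each equation $xy=z$ take $p=\sigma(x)$, $q=\sigma(y)$ and $u=v=w=1$. This stage has the empty window system, so it is good. By Lemma~\ref{lem:round} there is a good stage with remainder $0$. Its window system is $\tau(T)$. Lemma~\ref{lem:step} with $h=\tau$ shows that $(T,\alpha\tau)=(T,\sigma)$ is reachable, and the identity naming of $T$ gives the required path.
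\end{proof}

\subsection{Finishing the proof}
By Proposition~\ref{prop:sound} and Lemma~\ref{lem:tri}(2), every tuple in $\Out(\cF)$ comes from a solution in reduced words. By Lemma~\ref{lem:tri}(1),(3) and Proposition~\ref{prop:complete}, every such solution gives a tuple in $\Out(\cF)$. Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:trim}, since a trim NFA is nonempty exactly when it has an accepting path. \qed

\section{Proof of Theorem~\ref{thm:main} in the group case}\label{sec:group}

Let $\M(A)=F*\{1,\#\}$. Only Lemma~\ref{lem:tri} needs a new proof.

\begin{proof}[Proof of Lemma~\ref{lem:tri} for groups]
Let $\cT$ be the set of possible results of the following procedure.

Start with $W=U\ov V$. While $W$ contains $\#$, guess a factor $\#W'\#$ with no $\#$ in $W'$, record the equation $W'=1$, and delete this factor from $W$; abort if there is no such factor. At the end record $W=1$. Triangulate the recorded equations other than $1=1$ as in \eqref{eq:tri}. Then replace each resulting equation $xy=z$ by
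\begin{equation}\label{eq:tripod}
 PR=x,\qquad \ov RQ=y,\qquad PQ=z,
\end{equation}
with fresh variables $P,Q,R$.

The procedure uses $\Oh(n\log n)$ space and yields at most $6|UV|$ equations, and no variable is lost. This gives (1). The equations \eqref{eq:tripod} imply $xy=z$ in $\M(A)$, and the recorded equations imply $U\ov V=1$ there. This gives (2).

For (3), let $\sigma$ be a solution in reduced words. By the normal form theorem for free products, if $g_0\#g_1\cdots\#g_r=1$ with $r\ge1$ and all $g_i\in F$, then $g_i=1$ for some $0<i<r$. So the guesses can be made such that $\sigma$ solves all recorded equations in $F$. Give each $Y_i$ in \eqref{eq:tri} the reduced word that represents $\sigma(x_1\cdots x_i)$. Then each equation $xy=z$ holds in $F$, with reduced values. Write $\sigma(x)=\sigma(P)\sigma(R)$ and $\sigma(y)=\ov{\sigma(R)}\sigma(Q)$ with $\sigma(R)$ as long as possible. These three words are reduced. So is $\sigma(P)\sigma(Q)$, which therefore equals $\sigma(z)$.
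\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Example of the parsing procedure}\label{sec:example}

Let $T$ be the equation $XY=Z$, and let
\[
 \sigma(X)=aba^3,\qquad \sigma(Y)=a^2bab,\qquad \sigma(Z)=aba^5bab .
\]
With $a\in L$ and $b\notin L$, the blocks are
\[
 ab\mid a^3,\qquad a^2b\mid ab,\qquad ab\mid a^5b\mid ab .
\]
Here $s=a^3$ and $t=a^2b$. Put $c=[ab]$, $d=[a^3]$, $e=[a^2b]$ and $f=[a^5b]$. The parsed words are $cd$, $ec$ and $cfc$. They do not satisfy $XY=Z$ letter by letter, and the window system $de=f$ records the mismatch. Its image under $h$ is $\pw a3\pw a2b=\pw a5b$, which follows from the power equation
\[
 \pw a5=\pw a3\pw a2 .
\]
For $M=5$, Lemma~\ref{lem:power} reaches this equation through the exponents
\[
 (0,0,0),\quad(1,0,0),\quad(2,1,0),\quad(3,1,1),\quad(4,2,1),\quad(5,3,2).
\]
At the four intermediate steps the padding is $\pw a5=\pw a3\pw a2a$.

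In the second round $p=q=c$. With $c\in L$ and $d,e,f\notin L$, the new window system is $[cd]\,ec=[cf]\,c$. Its image $cdec=cfc$ follows from $de=f$. The letter $c$ does not occur in $de=f$, so it receives its value $ab$ from the loops in Lemma~\ref{lem:step}. The remainder is now $0$, and the transition
\[
 X\mapsto[cd],\qquad Y\mapsto ec,\qquad Z\mapsto[cf]\,c
\]
leads to the state $XY=Z$ with the valuation $\sigma$.

\end{document}
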